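\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
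\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Panyushev's formula on the whole torus]
{Panyushev's $\caM$-polynomial formula at every point of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Weng proved Panyushev's conjecture that the lower ideals of the poset $\Delta(1)$ of a $\bbZ$-graded simple Lie algebra are enumerated by a Kostant--Macdonald product. We view this product as the value of a symmetrized rational function at one point of the maximal torus, and we determine the value at every point, for every lower ideal of the positive roots. One consequence is a multivariable identity whose two extreme cases are Macdonald's identity and the formulas of Panyushev and Sommers--Tymoczko. Another is that the height function may be replaced by an arbitrary second $\bbZ$-grading.
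\end{abstract}

\maketitle

\section{Introduction}

Product formulas in the heights of roots go back to Kostant and Macdonald. Panyushev \cite{P1} conjectured such a formula for the posets attached to $\bbZ$-gradings of simple Lie algebras, and Dong and Weng \cite{DW} proved it. We shall read their theorem as the evaluation of a function on the maximal torus at a single point, and then evaluate this function everywhere. Three subjects meet in the answer:
\begin{itemize}
\item[$\bullet$] Macdonald's rational function identity \cite{M};
\item[$\bullet$] Hessenberg varieties and Springer representations \cite{DPS, PS};
\item[$\bullet$] Hodge modules \cite{S1} and the symplectic form of the Springer resolution.
\end{itemize}

We first fix the setting. Let $\frg$ be a complex simple Lie algebra with Borel subalgebra $\frb=\frh\oplus\frn$, roots $\Delta\supset\Delta^+\supset\Pi$ and Weyl group $W$. Let $G\supset B\supset T$ be the adjoint group and the subgroups corresponding to $\frb$ and $\frh$. The value of a root $\gamma$ at $x\in T$ is written $x^\gamma$. Up to conjugacy, a $\bbZ$-grading of $\frg$ is defined by an element $h_0\in\frh$ on which the simple roots take nonnegative integer values. Put $\Delta(i)=\{\gamma\in\Delta\mid\gamma(h_0)=i\}$, and order $\Delta(1)$ as a subset of the root poset $\Delta^+$. Theorem 1.1 of \cite{DW} says that
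\begin{equation}\label{DW}
\caM_{\Delta(1)}(t):=\sum_{I}t^{|I|}=\prod_{\gamma\in\Delta(1)}\frac{1-t^{\hgt(\gamma)+1}}{1-t^{\hgt(\gamma)}},
\end{equation}
where $I$ runs over the lower ideals of $\Delta(1)$.

A stronger form of \eqref{DW} has been established since. Let $\Theta$ be any lower ideal of $\Delta^+$. For $w\in W$ and $J\subseteq\Pi$ put
$$
N(w)=\{\gamma\in\Delta^+\mid w\gamma<0\},\qquad
W(\Theta,J)=\{w\in W\mid w^{-1}J\subseteq\Delta^+\cup(-\Theta)\}.
$$
Sommers and Tymoczko \cite{ST} conjectured, and proved in most types, that
\begin{equation}\label{ST}
\sum_{w\in W(\Theta,\Pi)}t^{|N(w)\cap\Theta|}=\prod_{\gamma\in\Theta}\frac{1-t^{\hgt(\gamma)+1}}{1-t^{\hgt(\gamma)}}.
\end{equation}
Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} proved this uniformly, and Horiguchi \cite{H} gave a version for partial flag varieties. Formula \eqref{DW} is the case $\Theta=\Delta(0)^+\cup\Delta(1)$, divided by the Poincar\'e polynomial $W_0(t)$ of the Weyl group $W_0$ of $\Delta(0)$.

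Write $c(y)=(1-ty)/(1-y)$. By Theorem 2.8 of Macdonald \cite{M}, one also has
\begin{equation}\label{Mac}
\sum_{w\in W}t^{|N(w)\cap\Theta|}=\sum_{w\in W}\prod_{\gamma\in\Theta}c(x^{w\gamma}).
\end{equation}
For $\Theta=\Delta^+$, the substitution $x^\gamma=t^{\hgt(\gamma)}$ turns \eqref{Mac} into \eqref{ST}. For other $\Theta$ it does not, since the left sides differ. Our first result joins the two identities.

\begin{thm}\label{thm-J}
Let $\Theta$ be a lower ideal of $\Delta^+$ and let $J\subseteq\Pi$. Put $x^\alpha=t$ for $\alpha\in J$, and let the $x^\alpha$ with $\alpha\in\Pi\setminus J$ be independent variables. Then
\begin{equation}\label{eq-J}
\sum_{w\in W(\Theta,J)}t^{|N(w)\cap\Theta|}=\sum_{\substack{w\in W\\ w^{-1}J\subseteq\Delta^+}}\ \prod_{\gamma\in\Theta}\frac{1-tx^{w\gamma}}{1-x^{w\gamma}}.
\end{equation}
\end{thm}

The cases $J=\Pi$ and $J=\emptyset$ are \eqref{ST} and \eqref{Mac}. In between, the right side is independent of its $|\Pi\setminus J|$ free variables although the sum is not symmetric in them. For instance, type $A_2$ with $\Theta=\Pi$ and $|J|=1$ gives
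$$
1+3t+t^2=(1+t)\,c(y)+c(ty)\,c(y^{-1})+(1+t)\,c(t^{-1}y^{-1}).
$$
For $\bbZ$-gradings the theorem takes the following form.

\begin{cor}\label{cor-J}
For any $\bbZ$-grading of $\frg$, and $J$, $x$ as in Theorem \ref{thm-J},
$$
\sum_{\substack{\lambda\in Wh_0\\ \alpha(\lambda)\geq-1\ (\alpha\in J)}}t^{\#\{\gamma\in\Delta^+\mid\gamma(\lambda)=-1\}}
=\sum_{\substack{\lambda\in Wh_0\\ \alpha(\lambda)\geq0\ (\alpha\in J)}}\ \prod_{\substack{\gamma\in\Delta\\ \gamma(\lambda)=1}}\frac{1-tx^{\gamma}}{1-x^{\gamma}}.
$$
For $J=\Pi$ this is \eqref{DW}.
\end{cor}

Theorem \ref{thm-J} sees only the general point of each set $\{x\mid x^\alpha=t\text{ for }\alpha\in J\}$. It misses, for example, the points given by the Dynkin gradings of non-regular distinguished nilpotent orbits, where the summands have poles. To treat all points at once we add a variable $z$ and set
\begin{equation}\label{def-K}
\caK_\Theta(x;t,z)=\sum_{w\in W}\ \prod_{\alpha\in\Delta^+}\frac{1-tx^{w\alpha}}{1-x^{w\alpha}}\prod_{\beta\in\Delta^+\setminus\Theta}\frac{1-zx^{w\beta}}{1-tzx^{w\beta}}.
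\end{equation}
The poles along $x^\alpha=1$ cancel, so for any \emph{fixed} $x\in T$ and $t\in\bbC^*$ we get a rational function of $z$. Define
$$
\caE_\Theta(x,t)=\lim_{z\to1}\caK_\Theta(x;t,z).
$$
For general $x$ this is the right side of \eqref{Mac}. At $x^\gamma=t^{\hgt(\gamma)}$ it is the product in \eqref{ST}, and at the points of Theorem \ref{thm-J} it is the right side of \eqref{eq-J}; see Lemma \ref{lemma-regular}. Elsewhere it is not even clear that the limit is finite.

To describe the limit, let $\caB=G/B$ and $H_\Theta=\frb\oplus\bigoplus_{\gamma\in\Theta}\frg_{-\gamma}$. The \emph{Hessenberg variety} of $v\in\frg$ is
$$
\Hess_\Theta(v)=\{gB\in\caB\mid\Ad(g)^{-1}v\in H_\Theta\}.
$$
For $\Theta=\emptyset$ it is the Springer fibre $\caB_v$, whose cohomology carries Springer's action of $W$. For regular semisimple $v$, the space $V_k=H^{2k}(\Hess_\Theta(v),\bbC)$ is a $W$-module by monodromy. Finally put
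$$
\frg_{x,t}=\{v\in\frg\mid\Ad(x)v=tv\}.
$$
If $e\in\frg_{x,t}$, then $x$ preserves $\caB_e$ and acts on $H^*(\caB_e)$ by pull-back, commuting with $W$. Here is our main theorem.

\begin{thm}\label{thm-main}
Let $\Theta$ be any lower ideal of $\Delta^+$, and let $x\in T$ and $t\in\bbC^*$ be arbitrary. Then $\caE_\Theta(x,t)$ is finite, and for a general element $e$ of $\frg_{x,t}$,
\begin{equation}\label{eq-main}
\caE_\Theta(x,t)=\sum_{k\geq0}t^k\,\tr\big(x\mid\Hom_W(V_k,H^*(\caB_e))\big).
\end{equation}
\end{thm}

Thus \eqref{Mac} belongs to $e=0$, formulas \eqref{DW} and \eqref{ST} to regular nilpotent $e$, and Theorem \ref{thm-J} to those $e$ which are regular nilpotent in a Levi subalgebra. In these cases the right side of \eqref{eq-main} counts elements of $W$. For the other nilpotent orbits we do not know such a counting model. Nevertheless one can now replace the height function in \eqref{DW} by any second grading.

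\begin{cor}\label{cor-h}
Take a $\bbZ$-grading of $\frg$ and $\Theta=\Delta(0)^+\cup\Delta(1)$. Let $h\in\frh$ be any element on which the roots are integral, and define $t^h\in T$ by $(t^h)^\gamma=t^{\gamma(h)}$. Then there is a palindromic unimodal polynomial $\caM^h_{\Delta(1)}$ of degree $|\Delta(1)|$ such that
$$
\caE_\Theta(t^h,t)=W_0(t)\,\caM^h_{\Delta(1)}(t)
$$
whenever $t$ is not a root of unity. The difference $\caM^h_{\Delta(1)}-\caM_{\Delta(1)}$ has nonnegative integer coefficients, and it vanishes if $\gamma(h)=\hgt(\gamma)$ for all $\gamma$.
\end{cor}

These results come from a symmetry that cannot be seen in \eqref{def-K}. For an irreducible $W$-module $\chi$, let $m_{\chi,k}$ be its multiplicity in $V_k$, and put $m_\chi^\Theta(t)=\sum_km_{\chi,k}t^k$.

\begin{thm}\label{thm-symmetry}
There are rational functions $\caK_\chi(x;t,z)$, not depending on $\Theta$, such that
$$
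\caK_\Theta(x;t,z)=\sum_\chi m^\Theta_\chi(t)\,\caK_\chi(x;t,z)
\quad\text{and}\quad
\caK_\chi(x;t,z)=\caK_\chi(x;z,t).
$$
\end{thm}

In the construction of $\caK_\chi$, the variable $t$ records a Hodge filtration. The symmetry converts the limit $z\to1$ into the limit $t\to1$. The latter forgets the filtration, and so it has a topological answer.

Our main input is the support theorem of Precup and Sommers \cite{PS}, which continues work of Brosnan--Chow \cite{BrC} and B\u{a}libanu--Crooks \cite{BC}. We use neither \eqref{DW} nor \eqref{ST}. Several ideas are borrowed. The characters in Section 4 are equivariant motivic Chern classes in the sense of \cite{BSY}. The Fourier transform and the associated graded of the Springer $\caD$-module were studied in \cite{Br, HK, G}. Lefschetz symmetries induced by a symplectic form on graded de Rham complexes appear in \cite{Sch, Ti, X}, and the vector field argument of Lemma \ref{lemma-vanish-K} follows \cite{AC}. In type $A$, sums like \eqref{def-K} occur in the shuffle algebra of \cite{FHHSY}, and related expansions of chromatic symmetric functions are given in \cite{GMRWW}; that case of our identities may well be accessible from those papers.

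Section 2 contains three preliminary lemmas, and Section 3 recalls the theorem of Precup and Sommers. Theorem \ref{thm-symmetry} is proved in Section 4 and Theorem \ref{thm-main} in Section 5. Section 6 deduces Theorem \ref{thm-J} and the two corollaries, and ends with an example in type $G_2$.

\section{Preliminary results}

Put $\nu=|\Delta^+|$. We identify $\frg$ with its dual through the Killing form $\kappa$, and write $\frg^e$ for the centralizer of $e$. For a function $f$ on $T$, let $wf$ be obtained by replacing each $x^\xi$ with $x^{w\xi}$. For a finite-dimensional $B$-module $E$, Weyl's formula reads
\begin{equation}\label{Weyl}
\sum_q(-1)^q\ch H^q(\caB,G\times^BE)=\sum_{w\in W}w\Big(\frac{\ch E}{\prod_{\alpha\in\Delta^+}(1-x^\alpha)}\Big).
\end{equation}
The cotangent bundle of $\caB$ corresponds to $(\frg/\frb)^*$, whose weights are the positive roots.

\begin{lemma}\label{lemma-regular}
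\begin{itemize}
\item[a)] The function $\caK_\Theta\cdot\prod_{\alpha\in\Delta}(1-tzx^\alpha)$ is a $\bbZ[t,z]$-linear combination of the Laurent polynomials
$$
R_\xi(x,t)=\sum_{w\in W}w\Big(x^\xi\prod_{\alpha\in\Delta^+}c(x^\alpha)\Big),\qquad\xi\in\bbZ\Delta.
$$
\item[b)] Suppose that $x^\alpha\neq1$ for all roots $\alpha$, and put $\Gamma=\{\alpha\in\Delta\mid x^\alpha=t\}$. Then
$$
\caE_\Theta(x,t)=\sum_{w^{-1}\Gamma\subseteq\Delta^+}\ \prod_{\gamma\in\Theta}c(x^{w\gamma}).
$$
\end{itemize}
\end{lemma}
\begin{proof}
The extra factor in (a) is $W$-invariant and clears the denominators involving $z$. Each $R_\xi$ is a Laurent polynomial by \eqref{Weyl}.

For (b), suppose that $w^{-1}\alpha<0$ for some $\alpha\in\Gamma$. Then the $w$-th summand of \eqref{def-K} contains the factor $c(t^{-1})=0$, so it vanishes identically in $z$. For the remaining $w$ we have $tx^{w\beta}\neq1$ for all $\beta\in\Delta^+$, and we may simply put $z=1$.
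\end{proof}

\begin{lemma}\label{lemma-vanish-K}
If $t\neq1$ and $\frg_{x,t}$ contains a non-nilpotent element $e$, then $\caK_\Theta(x;t,z)=0$ identically in $z$.
\end{lemma}
\begin{proof}
It is enough to show that each $R_\xi(x,t)$ is zero. Let $L_\xi$ be the line bundle on $\caB$ attached to $\xi$. By \eqref{Weyl},
$$
R_\xi(x,t)=\sum_{p,q}(-1)^{p+q}\tr\big(t^px\mid H^q(\caB,\Omega^p\otimes L_\xi)\big).
$$
Contraction with the vector field of $e$ makes $\Omega^\bullet\otimes L_\xi$ a complex, which is exact outside $\caB_e$. Since $\Ad(x)e=te$, the operators $t^px$ form an automorphism of this complex.

No point of $\caB_e$ is fixed by $x$. Indeed, if $x$ lies in a Borel subgroup whose Lie algebra $\frb'$ contains $e$, then $x$ acts trivially on $\frb'/[\frb',\frb']$. As $t\ne1$, this forces $e\in[\frb',\frb']$, a contradiction. So the complex is exact along $\caB^x$, and its Lefschetz number vanishes by the fixed point formula \cite[Section 5.11]{CG}.
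\end{proof}

\begin{lemma}\label{lemma-general}
Suppose that $\frg_{x,t}$ consists of nilpotent elements, and let $e\in\frg_{x,t}$ be general.
\begin{itemize}
\item[a)] The number $t^{-1}$ is not an eigenvalue of $\Ad(x)$ on $\frg^e$.
\item[b)] After conjugation by the centralizer of $x$, the element $e$ belongs to an $\mathfrak{sl}_2$-triple whose neutral element $h_e$ lies in $\frh$. (We put $h_e=0$ if $e=0$.)
\end{itemize}
\end{lemma}
\begin{proof}
There are finitely many nilpotent orbits, so one of them meets $\frg_{x,t}$ in a dense open subset. For $e$ in this subset, taking tangent spaces gives $\frg_{x,t}\subseteq[\frg,e]$. Now (a) follows because $\frg^e=[\frg,e]^\perp$ and $\kappa$ pairs $\frg_{x,t}$ perfectly with $\frg_{x,1/t}$.

For (b), take any triple $(e,h,f)$, and let $h_e$ be the component of $h$ in $\frg_{x,1}$ with respect to the eigenspace decomposition. Then $[h_e,e]=2e$ and $h_e\in[\frg,e]$. By Morozov's lemma, $h_e$ is the neutral element of a triple containing $e$. Being semisimple, it can be conjugated inside $\frg_{x,1}$ into the Cartan subalgebra $\frh$.
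\end{proof}

\section{The theorem of Precup and Sommers}

Let $\phi_\Theta\colon G\times^BH_\Theta\to\frg$ be the action map. Its fibres are the varieties $\Hess_\Theta(v)$. Over the regular semisimple set it is smooth and projective of relative dimension $|\Theta|$. The fibres there have no odd cohomology, and $\sum_k\dim V_k=|W|$ \cite{DPS}. The monodromy on $V_k$ factors through $W$ and agrees with Tymoczko's dot action \cite[Section 1]{BC}.

For an irreducible $W$-module $\chi$, let $\IC_\chi$ be the simple perverse sheaf on $\frg$ extending the corresponding local system. Then
$$
R\phi_{\emptyset*}\bbC[\dim\frg]=\bigoplus_\chi\chi\otimes\IC_\chi,
$$
and Springer's action on $H^*(\caB_v)$ is obtained by taking stalks. Recall that every $\chi$ is self-dual and that $\caB_v$ has no odd cohomology \cite{DLP}.

\begin{thm}\label{thm-PS}\emph{(\textbf{Precup--Sommers} \cite{PS})}
Every simple summand of $R\phi_{\Theta*}\bbC$ has full support. Hence
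$$
R\phi_{\Theta*}\bbC[\dim\frg]\cong\bigoplus_{\chi,k}\IC_\chi[-2k]^{\oplus m_{\chi,k}}.
$$
\end{thm}

On stalks this gives
\begin{equation}\label{stalk}
H^j(\Hess_\Theta(v))\cong\bigoplus_k\Hom_W\big(V_k,H^{j-2k}(\caB_v)\big).
\end{equation}
Let $v$ be a regular element whose semisimple part has as centralizer the standard Levi subalgebra of type $J$. Then $\caB_v$ is finite and $H^0(\caB_v)=\Ind_{W_J}^W1$, where $W_J$ is the Weyl group of that subalgebra. By \cite[Section 2]{Pr}, the variety $\Hess_\Theta(v)$ is paved by affine spaces, one of dimension $|N(w)\cap\Theta|$ for each $w\in W(\Theta,J)$. Therefore \eqref{stalk} yields the known formula
\begin{equation}\label{invariants}
\sum_kt^k\dim V_k^{W_J}=\sum_{w\in W(\Theta,J)}t^{|N(w)\cap\Theta|}.
\end{equation}

We shall also need a counterpart of Lemma \ref{lemma-vanish-K}.

\begin{lemma}\label{lemma-vanish-V}
If $t\neq1$ and $e\in\frg_{x,t}$ is not nilpotent, then the right side of \eqref{eq-main} is zero.
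\end{lemma}
\begin{proof}
That side equals
$$
\frac1{|W|}\sum_{w\in W}p_w(t)\,\tr\big(wx\mid H^*(\caB_e)\big),\qquad p_w(t)=\sum_kt^k\tr(w\mid V_k).
$$
Sending $gB$ to the class of $\Ad(g)^{-1}e$ in $\frb/\frn=\frh$ splits $\caB_e$ into open and closed pieces. They are indexed by a $W$-orbit in $\frh$, which is nonzero because $e$ is not nilpotent. Springer's action comes from the action of $W$ on the second factor of $\frg\times_{\frh/W}\frh$. So $W$ permutes the cohomology groups of the pieces as it permutes the indices, while $x$ multiplies the indices by $t^{\pm1}$. Hence the trace of $wx$ vanishes unless $\det(1-tw\mid\frh)=0$. It remains to show that $p_w(t)=0$ in that case.

Let $v\in\frh$ be regular. As a graded $W$-module, $H_T^*(\Hess_\Theta(v))$ is $\bbC[\frh]\otimes\bigoplus_kV_k$. Thus the graded trace of $w$ on it is the rational function $p_w(\tau)/\det(1-\tau w\mid\frh)$. On the other hand, restriction to the fixed points embeds this ring in $\bigoplus_{w'\in W}\bbC[\frh]$. The image contains the $W$-invariant subring $\{(w'f)_{w'}\mid f\in\bbC[\frh]\}$ and is a finitely generated module over it. So the graded trace has no pole other than $\tau=1$, as required.
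\end{proof}

\section{The structure of $\caK_\Theta$}

In this section we prove Theorem \ref{thm-symmetry}. Let $G\times\bbC^*$ act on $\frg$ by $(g,u)\cdot v=u^{-1}\Ad(g)v$. We use the torus
$$
\bbT=T\times\bbC^*\times\bbC^*\quad\text{with coordinates }(x,u,z),\qquad\text{and put } t=(uz)^{-1}.
$$

\subsection{Characters of filtered modules}
By a \emph{filtered module} we mean a strongly $G\times\bbC^*$-equivariant algebraic right $\caD_\frg$-module $M$ with a $G\times\bbC^*$-stable good filtration $F$. We identify $M$ with its space of global sections. Since the group is connected, every $\caD$-linear map between such modules is equivariant.

Let $(x,u,z)$ act on $\gr^F_pM$ as $t^{-p}$ times $(x,u)$. Then $\gr M$ is a finitely generated $\bbT$-equivariant module over $A=\bbC[\frg]\otimes\Sym\frg$. Here $\bbT$ acts by $u\Ad^*(x)$ on the linear functions and by $z\Ad(x)$ on the symbols of the constant vector fields. Choose a finite equivariant free resolution $A\otimes P_\bullet\to\gr M$, put $P=\sum_i(-1)^i\ch P_i$, and define
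\begin{equation}\label{def-delta}
\delta(M)=\det(1-z\Ad x)\,\ch(\gr M)=\frac{P}{\det(1-u\Ad x)}.
\end{equation}
The graded de Rham complex $\gr^F_p\DR M$ has the term $\gr^F_{p-j}M\otimes\bigwedge^j\frg$ in degree $-j$. Hence
\begin{equation}\label{delta-DR}
\delta(M)=\sum_{p,i}(-1)^it^p\ch H^i(\gr^F_{-p}\DR M),
\end{equation}
where the characters on the right are those of $T\times\bbC^*$.

\subsection{The expansion}
Put $\fra_\Theta=H_\Theta^\perp=\bigoplus_{\beta\in\Delta^+\setminus\Theta}\frg_\beta$ and $X_\Theta=G\times^B\fra_\Theta$. This is a smooth variety of dimension $d=2\nu-|\Theta|$, with an equivariant projective map $\pi_\Theta\colon X_\Theta\to\frg$. For $\Theta=\emptyset$ we get the Springer resolution $X_\emptyset=T^*\caB$.

\begin{lemma}\label{lemma-forms}
As series in $u$,
$$
\sum_{p,q}(-1)^{p+q}t^p\ch H^q(X_\Theta,\Omega^p)=t^{\nu-|\Theta|}\,\caK_\Theta(x;t,z).
$$
\end{lemma}
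\begin{proof}
The direct image of $\Omega^\bullet$ on $\caB$ has a filtration whose associated graded is the homogeneous bundle with fibre $\bigwedge(\frg/\frb)^*\otimes\bigwedge\fra_\Theta^*\otimes\Sym\fra_\Theta^*$. By \eqref{Weyl}, the left side is therefore
$$
\sum_{w\in W}\prod_{\alpha\in\Delta^+}c(x^{w\alpha})\prod_{\beta\in\Delta^+\setminus\Theta}c(ux^{-w\beta}).
$$
Now use $c(uy^{-1})=t(1-zy)/(1-tzy)$.
\end{proof}

Filter $\omega_{X_\Theta}$ with a single jump in degree $-d$, so that $\gr^F_{-p}\DR\omega_{X_\Theta}=\Omega^p[d-p]$. By Saito's direct image theorem \cite[Th\'eor\`eme 5.3.1]{S1}, the filtered complex $\pi_{\Theta+}\omega_{X_\Theta}$ is strict, and its $i$-th cohomology $\caH^i_\Theta$ underlies a polarizable Hodge module of weight $d+i$. Each $\caH^i_\Theta$ is a filtered module in our sense. Moreover, $\gr^F\DR$ commutes with proper direct images \cite[2.3.7]{S1}. This gives a canonical, hence equivariant, spectral sequence from the groups $H^j(\gr^F_{-p}\DR\caH^i_\Theta)$ to $H^{i+j+d-p}(X_\Theta,\Omega^p)$. So \eqref{delta-DR} and Lemma \ref{lemma-forms} show that
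\begin{equation}\label{push}
t^{\nu-|\Theta|}\,\caK_\Theta=\sum_i(-1)^{d+i}\,\delta(\caH^i_\Theta).
\end{equation}

Choose coordinates $v_j$ on $\frg$, with dual coordinates $\xi_j$ on $\frg^*=\frg$. The \emph{Fourier transform} $\widehat M$ of a right $\caD$-module $M$ is the same vector space, made into a left $\caD$-module by
$$
\xi_j\cdot m=m\,\partial_{v_j},\qquad\partial_{\xi_j}\cdot m=m\,v_j.
$$
If $M$ is strongly equivariant, then an element of the Lie algebra of $G\times\bbC^*$ with matrix $(a_{ij})$ acts by $m\mapsto\sum a_{ij}\,m\,v_j\partial_{v_i}=\sum a_{ij}\,\xi_i\partial_{\xi_j}m$. Thus $\widehat M$ is strongly equivariant for the dual action, with no twist by a character.

The Fourier transform exchanges the delta modules of two mutually annihilating subbundles of $\caB\times\frg$, and it commutes with direct image along $\caB$; see \cite{Br, HK}, and \cite[Section 3]{BC} for the present case. Hence
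\begin{equation}\label{Fourier}
\widehat{\caH^i_\Theta}\cong\caH^i(\phi_{\Theta+}\caO).
\end{equation}
In particular $\pi_{\emptyset+}\omega_{X_\emptyset}$ is a single module $\caS=\caH^0_\emptyset$, and \eqref{Fourier} gives it an action of $W$. Put $M_\chi=\Hom_W(\chi,\caS)$.

\begin{lemma}\label{lemma-Tate}
The action of $W$ preserves the filtration of $\caS$, so each $M_\chi$ is a filtered module. We have $\caH_\Theta^i=0$ unless $i=2k-|\Theta|$ with $k\in\bbZ$, and in that case
$$
\delta(\caH^i_\Theta)=t^{k-|\Theta|}\sum_\chi m_{\chi,k}\,\delta(M_\chi).
$$
\end{lemma}
\begin{proof}
Theorem \ref{thm-PS} and \eqref{Fourier} give the vanishing. They also give an isomorphism of $\caD$-modules
\begin{equation}\label{iso}
\caH_\Theta^{i}\cong\bigoplus_\chi M_\chi^{\oplus m_{\chi,k}},\qquad i=2k-|\Theta|.
\end{equation}
We must compare the filtrations.

Let $Z=X_\emptyset\times_\frg X_\Theta$. The graded spaces of morphisms between $R\pi_{\emptyset*}\bbQ$ and $R\pi_{\Theta*}\bbQ$, in either direction, are Borel--Moore homology groups of $Z$ \cite[Section 8.6]{CG}. This identification uses only the six operations. By \cite{S2} it therefore respects the mixed Hodge structures, up to a Tate twist. The part of $Z$ over each $G$-orbit in $\caB\times\caB$ is a vector bundle, so $Z$ is paved by affine spaces. Hence each of its Borel--Moore homology groups is spanned by Hodge classes.

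By the decomposition theorem, it follows that all $\caD$-linear maps $\caS\to\caH^i_\Theta(r)$ and $\caH^i_\Theta(r)\to\caS$ are linear combinations of morphisms of Hodge modules. The twist $r$ is determined by the weights: $2\nu=d+i-2r$, that is, $r=k-|\Theta|$. All these maps preserve $F$. For $\Theta=\emptyset$ this proves the first assertion. In general it shows that \eqref{iso} and its inverse become filtered once $\caH^i_\Theta$ is replaced by $\caH^i_\Theta(r)$. Finally, $F_p(M(r))=F_{p-r}M$ gives $\delta(M(r))=t^{-r}\delta(M)$.
\end{proof}

Define
\begin{equation}\label{def-Kchi}
\caK_\chi(x;t,z)=t^{-\nu}\,\delta(M_\chi).
\end{equation}
Since $d\equiv|\Theta|\pmod2$, Lemma \ref{lemma-Tate} and \eqref{push} give the expansion claimed in Theorem \ref{thm-symmetry}.

\subsection{The symmetry}
The cohomology groups of $\gr^F\DR\caS$ are the spaces $H^q(X_\emptyset,\Omega^p)$, so $W$ acts on these spaces. Let $\vartheta$ be the tautological $1$-form on $X_\emptyset=T^*\caB$ and let $\sigma=d\vartheta$ be the symplectic form. It has character $u$.

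\begin{lemma}\label{lemma-commute}
The action of $W$ on $\bigoplus_{p,q}H^q(X_\emptyset,\Omega^p)$ commutes with multiplication by $\sigma$.
\end{lemma}
\begin{proof}
Let $Z=X_\emptyset\times_\frg X_\emptyset$. Its irreducible components $Z_w$ are the closures of its parts over the $G$-orbits in $\caB\times\caB$. They have dimension $2\nu$, and their fundamental classes span $\operatorname{End}(\caS)$ \cite[Sections 3.3 and 8.6]{CG}. Take a projective resolution $Y\to Z_w$, with the two proper maps $p_1,p_2\colon Y\to X_\emptyset$. The endomorphism given by $[Z_w]$ is the composite of the pull-back along $p_1$ and the dual of the pull-back along $p_2$.

On graded de Rham complexes the first of these is the pull-back $p_1^*$ of forms. The second is the trace map $p_{2*}$, which is Grothendieck dual to $p_2^*$ (see \cite[Sections 2.4 and 2.5]{S1}) and hence satisfies the projection formula.

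We claim that $p_1^*\vartheta=p_2^*\vartheta$. Consider a general point of $Z_w$, lying over $v\in\frg$. A tangent vector at this point projects to a tangent vector to a $G$-orbit in $\caB\times\caB$. The projected vector is induced by some $v'\in\frg$, and both forms take the value $\kappa(v,v')$. This proves the claim. Hence $p_1^*\sigma=p_2^*\sigma$, and
$$
p_{2*}p_1^*(\sigma\wedge\eta)=p_{2*}(p_2^*\sigma\wedge p_1^*\eta)=\sigma\wedge p_{2*}p_1^*\eta.\qedhere
$$
\end{proof}

\noindent\emph{End of the proof of Theorem \ref{thm-symmetry}.}
Put
$$
f_p(x,u)=\sum_q(-1)^q\ch\Hom_W\big(\chi,H^q(X_\emptyset,\Omega^p)\big),\qquad0\leq p\leq2\nu.
$$
By \eqref{delta-DR} we have $\caK_\chi=\sum_p(-1)^pt^{p-\nu}f_p$. For $p\leq\nu$, multiplication by $\sigma^{\nu-p}$ is an isomorphism $\Omega^p\to\Omega^{2\nu-p}$. So Lemma \ref{lemma-commute} gives $f_{2\nu-p}=u^{\nu-p}f_p$ for $p\leq\nu$, and hence for all $p$. Therefore
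$$
\caK_\chi=\sum_p(-1)^pt^{\nu-p}f_{2\nu-p}=\sum_p(-1)^p(tu)^{\nu-p}f_p=\sum_p(-1)^pz^{p-\nu}f_p.
$$
Interchanging $t$ and $z$ fixes $u$, so $\caK_\chi$ is symmetric.\hfill\qed

\section{A proof of the main theorem}

We keep the notation of Section 4. By \eqref{def-delta}, the denominator of $\caK_\chi$ divides $\det(1-(tz)^{-1}\Ad x)$. So $\caK_\chi$ can be restricted to any line on which $x$ and one of $t,z$ are fixed. We first compute the limit in which the Hodge filtration is forgotten.

\begin{prop}\label{prop-limit}
Let $x_0\in T$ and $a\in\bbC^*$. Suppose that $\frg_{x_0,a}$ consists of nilpotent elements, and let $e\in\frg_{x_0,a}$ be general. Then
$$
\lim_{t\to1}\caK_\chi(x_0;t,a)=\tr\big(x_0\mid\Hom_W(\chi,H^*(\caB_e))\big).
$$
\end{prop}
\begin{proof}
Write $M=M_\chi$. Conjugating $e$ by the centralizer of $x_0$ does not change the right side, so by Lemma \ref{lemma-general} we may assume that $h_e\in\frh$. Consider the diagonalizable groups
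$$
S=\{(x,u,z)\in\bbT\mid\Ad(x)e=ze\},\qquad S_1=\{(x,u,z)\in S\mid uz=1\}.
$$
We approach the point $g=(x_0,a^{-1},a)\in S_1$ along the curve $(x_0,(ta)^{-1},a)$ in $S$. The group $S_1$ contains the cocharacter $s\mapsto(s^{h_e},s^{-2},s^2)$, whose weights on $(\frg^e)^*$ are at most $-2$. Hence every finitely generated $S$-equivariant $\bbC[\frg^e]$-module has a finite equivariant free resolution and finite-dimensional $S_1$-weight spaces.

\emph{Step 1: the limit is finite.}
Let $\bbC_e$ be the $\Sym\frg$-module on which $v\in\frg$ acts by $\kappa(v,e)$. It is $S$-equivariant. Put
$$
E_i=\Tor_i^{\Sym\frg}(\gr M,\bbC_e).
$$
These are the homology modules of the complex $\bbC[\frg]\otimes P_\bullet$ obtained from the resolution in \eqref{def-delta}.

For $v'\in\frg$, the vector field $v\mapsto[v',v]$ acts on $M$ through the derivative of the $G$-action. It therefore preserves each $F_pM$, and its symbol annihilates $\gr M$. Consequently $E_i$ is annihilated by the linear functions $v\mapsto\kappa([v',v],e)=\kappa(v',[v,e])$. These generate the ideal of $\frg^e$, so $E_i$ is a finitely generated $S$-equivariant $\bbC[\frg^e]$-module.

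Resolving the $E_i$, we find a virtual character $Q$ of $S$ such that $\sum_i(-1)^i[E_i]=Q\cdot[\bbC[\frg^e]]$ in the Grothendieck group. Take the derived fibre at the origin of $\frg$, using the Koszul resolution of $\bbC[\frg^e]$. This gives
$$
P|_S=Q\cdot\det\big(1-u\Ad x^{-1}\mid\frg/\frg^e\big).
$$
Hence, at the points of $S$ where $\det(1-u\Ad x)\neq0$,
$$
\delta(M)=Q/D_e,\qquad\text{where } D_e=\det\big(1-u\Ad x^{-1}\mid\frg^e\big).
$$
By Lemma \ref{lemma-general}(a) we have $D_e(g)\neq0$. So the limit exists and equals $Q(g)/D_e(g)$. Note also that, as formal characters of $S_1$,
\begin{equation}\label{Q}
Q=D_e\cdot\sum_i(-1)^i\ch E_i.
\end{equation}

\emph{Step 2: removing the filtration.}
Let $C=M\otimes\bigwedge^\bullet\frg$ be the Koszul complex of the commuting operators $\partial_v-\kappa(v,e)$, $v\in\frg$. It is $S_1$-equivariant. Let $M=\bigoplus_jM^j$ be the decomposition into weight spaces for $u$, and define
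$$
F'_pM=\bigoplus_j\big(F_{p-j}M\cap M^j\big).
$$
The operators $\partial_v$ raise $F$ by one and lower $j$ by one, so they preserve $F'$. Linear functions raise $F'$ by one. We have $\gr^{F'}M=\gr M$ as $S_1$-equivariant $A$-modules, and the generators of $A$ now have degrees $0$ and $1$. Thus $\gr^{F'}_pM=0$ for $p\ll0$. As $F'$ is bounded below on each $M^j$, it follows that $F'_pM=0$ for $p\ll0$.

So the subcomplexes $F'_pM\otimes\bigwedge^\bullet\frg$ form an exhaustive filtration of $C$ that is bounded below. Its spectral sequence converges, and its first page is $\bigoplus_iE_i$. This page is finite-dimensional in each $S_1$-weight. Therefore
$$
\sum_i(-1)^i\ch E_i=\sum_i(-1)^i\ch H_i(C)\quad\text{on }S_1.
$$

\emph{Step 3: the topological answer.}
The complex $C$ computes the derived fibre at $e$ of the $\caO$-module $\widehat M$. By \eqref{Fourier}, $\widehat M=\Hom_W(\chi,\phi_{\emptyset+}\caO)$. The source and target of $\phi_\emptyset$ have the same dimension, so base change and the Riemann--Hilbert correspondence give
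$$
H_i(C)\cong\Hom_W\big(\chi,H_i(\caB_e,\bbC)\big).
$$
Both sides of \eqref{Fourier} are strongly equivariant, so this isomorphism respects the action of $S_1$. In particular $g$ acts through the action of $x_0$ on $\caB_e$. The groups $H_i(C)$ are finite-dimensional and vanish for odd $i$. Thus \eqref{Q} is an identity between virtual characters of $S_1$, and we may evaluate it at $g$:
$$
Q(g)/D_e(g)=\tr\big(x_0\mid\Hom_W(\chi,H_*(\caB_e,\bbC))\big).
$$
Passing to the dual space finishes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-main}.}
Suppose first that $\frg_{x,t}$ consists of nilpotent elements. This always holds when $t$ is not a root of unity. By Theorem \ref{thm-symmetry},
$$
\caK_\Theta(x;t,z)=\sum_\chi m^\Theta_\chi(t)\,\caK_\chi(x;z,t).
$$
Let $z\to1$, and apply Proposition \ref{prop-limit} with $x_0=x$ and $a=t$. We obtain
$$
\caE_\Theta(x,t)=\sum_\chi m^\Theta_\chi(t)\,\tr\big(x\mid\Hom_W(\chi,H^*(\caB_e))\big),
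$$
which is \eqref{eq-main}.

Suppose next that $t\neq1$ and that a general $e\in\frg_{x,t}$ is not nilpotent. Then both sides of \eqref{eq-main} vanish, by Lemmas \ref{lemma-vanish-K} and \ref{lemma-vanish-V}.

Finally let $t=1$. Then $\caK_\Theta=|W|$. A general $e\in\frg_{x,1}$ is conjugate, under the centralizer of $x$, to a regular element of $\frh$. So $H^*(\caB_e)$ is the regular representation of $W$, with $x$ acting trivially. The right side of \eqref{eq-main} is then $\sum_k\dim V_k=|W|$.\hfill\qed

\section{Consequences for lower ideals}

\noindent\emph{Proof of Theorem \ref{thm-J}.}
Both sides of \eqref{eq-J} are rational functions. So we may assume that $t$ is not a root of unity and that the free coordinates of $x$ are general. Then no root takes the value $1$ at $x$, and the roots taking the value $t$ are exactly those in $J$. By Lemma \ref{lemma-regular}(b), the right side of \eqref{eq-J} is $\caE_\Theta(x,t)$.

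A general $e\in\frg_{x,t}=\bigoplus_{\alpha\in J}\frg_\alpha$ is regular nilpotent in the standard Levi subalgebra of type $J$. The induction theorem of Alvis and Lusztig \cite{L} says that, for a nilpotent element of a Levi subalgebra, the total Springer representation is induced from the one for the Levi subalgebra. Here it gives $H^*(\caB_e)\cong\Ind_{W_J}^W1$.

Moreover, $x$ acts trivially on $H^*(\caB_e)$. Indeed, the elements of $T$ on which all roots of $J$ agree form a connected group, which contains $x$ and preserves $\caB_e$. Now Theorem \ref{thm-main} gives $\caE_\Theta(x,t)=\sum_kt^k\dim V_k^{W_J}$, and \eqref{invariants} completes the proof.\hfill\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor-J}.}
Take $\Theta=\Delta(0)^+\cup\Delta(1)$. Then
$$
W(\Theta,J)=\{w\in W\mid\alpha(wh_0)\geq-1\text{ for all }\alpha\in J\},
$$
which is a union of cosets $wW_0$. The sum on the right of \eqref{eq-J} may be extended over this set, because each added term contains the factor $c(t^{-1})=0$.

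Let $w$ be the shortest element of one of these cosets, and put $\lambda=wh_0$. For $w'\in W_0$ we have $N(ww')=N(w')\sqcup w'^{-1}N(w)$ and $w'\Delta(1)=\Delta(1)$. So the coset contributes
$$
W_0(t)\,t^{|N(w)\cap\Delta(1)|}=W_0(t)\,t^{\#\{\gamma\in\Delta^+\mid\gamma(\lambda)=-1\}}
$$
to the left side of \eqref{eq-J}. By \eqref{Mac} for the root system $\Delta(0)$, it contributes $W_0(t)\prod_{\gamma(\lambda)=1}c(x^\gamma)$ to the right side. This product vanishes if $\alpha(\lambda)=-1$ for some $\alpha\in J$. Dividing by $W_0(t)$ gives the stated identity.

For $J=\Pi$, only $\lambda=h_0$ remains on the right. By \cite[Section 3]{P2}, the map $w\mapsto N(w)\cap\Delta(1)$ is a bijection from the shortest coset representatives in $W(\Theta,\Pi)$ onto the lower ideals of $\Delta(1)$. So we recover \eqref{DW}.\hfill\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor-h}.}
Let $P_0\supseteq B$ be the parabolic subgroup with Weyl group $W_0$. It stabilizes $H_\Theta$. So for regular semisimple $v$, the variety $\Hess_\Theta(v)$ is the preimage of a smooth projective subvariety of $G/P_0$ of pure dimension $|\Delta(1)|$. Let $V'_k$ be the cohomology of this subvariety in degree $2k$. Classes restricted from $\caB$ are invariant under monodromy. Hence the Leray--Hirsch theorem gives
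$$
\sum_kt^k[V_k]=W_0(t)\sum_kt^k[V'_k]
$$
as polynomials over the representation ring of $W$.

If $t$ is not a root of unity, then $\frg_{t^h,t}=\{v\in\frg\mid[h,v]=v\}$. Let $e$ be general in this space. The connected group $\{s^h\mid s\in\bbC^*\}$ preserves $\caB_e$, so $t^h$ acts trivially on $H^*(\caB_e)$. By Theorem \ref{thm-main}, the required polynomial is
$$
\caM^h_{\Delta(1)}(t)=\sum_kt^k\dim\Hom_W\big(V'_k,H^*(\caB_e)\big).
$$
It is palindromic and unimodal by the hard Lefschetz theorem, applied to an ample class from $G/P_0$. The trivial summand $H^0(\caB_e)$ contributes $\sum_kt^k\dim(V'_k)^W$. This equals $\caM_{\Delta(1)}(t)$ by \eqref{invariants} and the preceding proof. If $h$ gives the height function, then $e$ is regular and there is no other summand.\hfill\qed

\medskip
We close with an example in which Theorem \ref{thm-main} goes beyond Theorem \ref{thm-J}.

\begin{example}
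Let $\frg$ be of type $G_2$, with $\alpha_1$ short and $\alpha_2$ long. Take the grading by the coefficient of $\alpha_2$. Then $\Theta=\Delta^+\setminus\{\theta\}$, where $\theta=3\alpha_1+2\alpha_2$, and $\Delta(1)$ is a chain of four elements. So $\caM_{\Delta(1)}(t)=1+t+t^2+t^3+t^4$.

Put $x^{\alpha_1}=y$ and $x^{\alpha_2}=t$, with $t$ not a root of unity. Write $\zeta(b)=c(b)(1-zb)/(1-tzb)$. Three of the six cosets $wW_0$ contribute to \eqref{def-K}, and they give
\begin{align*}
\frac{\caK_\Theta}{1+t}={}&c(t)\,c(ty)\,c(ty^2)\,c(ty^3)\,\zeta(t^2y^3)\\
&+c(y^{-1})\,c(ty)\,c(t^2y^3)\,c(t^{-1}y^{-3})\,\zeta(t)\\
&+c(y^{-1})\,c(t)\,c(t^{-1}y^{-2})\,c(t^{-2}y^{-3})\,\zeta(t^{-1}y^{-3}).
\end{align*}
For general $y$ each $\zeta$ tends to $1$ as $z\to1$, and the limit is $\caM_{\Delta(1)}(t)$, in agreement with Corollary \ref{cor-J}. The same holds for $y=-1$. If $y^3=1$, however, the last line vanishes identically in $z$. The limit is then
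\begin{align*}
(1+t)^4-3t(1+t+t^2)&=\caM_{\Delta(1)}(t)+2t^2&&\text{for }y=1,\\
(1+t)^2(1-t+t^2)&=\caM_{\Delta(1)}(t)-t^2&&\text{for $y$ of order }3.
\end{align*}
When $y$ has order $1$, $2$ or $3$, the element $e$ is subregular, and the component group of its centralizer is $S_3$. The corrections $2$, $0$, $-1$ to the coefficient of $t^2$ are the values of the two-dimensional irreducible character of this group.
\end{example}

\end{document}
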